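\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{Thm:Main}}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\age}{\mathrm{Age}}
\newcommand{\emb}{\mathrm{Emb}}
\newcommand{\demb}{\mathrm{DEmb}}
\newcommand{\add}{\mathrm{Add}}
\newcommand{\str}{\mathbf{Str}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\lex}{\preceq_{lex}}
\newcommand{\wt}{\widetilde}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
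\newcommand{\bK}{\mathbf{K}}
\newcommand{\fr}{Fra\"iss\'e }

\begin{document}
\title{A short proof of the infinite-dimensional Ramsey theorem for binary free amalgamation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dobrinen and Zucker proved an analogue of the Galvin--Prikry and Silver theorems for the \fr limit of every finitely constrained binary free amalgamation class. We give a short proof, which pulls the coloring back to a space of sequences of words and homogenizes it there with two ultrafilters. It needs no forcing, no Ramsey space axioms, and no specially constructed diary.
\end{abstract}

\section{Introduction}

By Ramsey's theorem, every finite coloring of the $m$-element subsets of $\omega$ is constant on the $m$-element subsets of some infinite set. The same holds for colorings of infinite subsets, provided that the coloring is definable. Galvin and Prikry \cite{GP} proved this for Borel colorings, Silver \cite{Silver} treated analytic sets, and Ellentuck's theorem \cite{Ellentuck} covers all \emph{Souslin-measurable} colorings: those whose color classes lie in the least $\sigma$-algebra that contains the open sets and is closed under the Souslin operation.

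Kechris, Pestov, and Todorcevic \cite{KPT} asked for such theorems with a \fr limit in place of $\omega$. Here we consider the limits of \emph{finitely constrained binary free amalgamation classes}, which are defined in a finite language of arity at most two by forbidding finitely many finite irreducible structures. The Rado graph and the Henson graphs are examples. Dobrinen \cite{Dob3,DobH} showed that the Henson graphs have finite big Ramsey degrees, and Zucker \cite{Zucker} extended this to all of these limits. The exact degrees were found in \cite{Exact}, where they are counted by trees called \emph{diaries}. Since every diary occurs in every copy of the limit, an infinite-dimensional theorem has to treat one diary at a time. After Dobrinen's results for the Rado graph and related structures \cite{DobRado,DobSDAP}, Dobrinen and Zucker \cite{DZ} proved the following, in which $\demb$ denotes the set of diary embeddings.

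\begin{mainthm}
Let $\cK$ be a finitely constrained binary free amalgamation class, let $\Gamma$ be a diary coding its \fr limit, and let $\Theta$ be a diary. For every finite Souslin-measurable coloring of $\demb(\Theta,\Gamma)$, some $h\in\demb(\Gamma,\Gamma)$ makes $h\circ\demb(\Theta,\Gamma)$ monochromatic.
\end{mainthm}

Their statement has $\Theta$ coding the limit as well; we will not need this. Their proof has three large parts. They build a \emph{strong diary} out of three kinds of gadgets. They reprove Todorcevic's Abstract Ramsey Theorem \cite{Tod} from a weakened amalgamation axiom, and verify that axiom with generic embeddings. Finally, they prove a pigeonhole principle by forcing and the Erd\H{o}s--Rado theorem.

We know of no other proof, although forcing has been removed from related results. Hubi\v{c}ka \cite{Hub} bounded the big Ramsey degrees of the triangle-free Henson graph using parameter words. Balko et al.\ \cite{Succ} proved an Ellentuck theorem for trees with a successor operation, from the Hales--Jewett theorem and the Ramsey space axioms, and used these trees to reprove Zucker's theorem. Recently Todorcevic and Unger \cite{TU} gave elementary infinite-dimensional arguments for the rationals and the Rado graph, noting that their method fails in the presence of forbidden substructures.

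Our proof reads a diary $\Gamma$ as a list of instructions for building an embedding into the \fr limit $\bK$, each level contributing a few vertices. A \emph{safe letter} is an extra instruction, which adds vertices without restricting what can be built later. Interleaving the levels of $\Gamma$ with a sequence $\xi$ of words in safe letters produces an embedding $e^\Gamma_\xi$. A level of $\Gamma$ which is skipped by $\phi\in\demb(\Theta,\Gamma)$ looks to $\Theta$ exactly like a safe letter. Consequently
\[
e^\Gamma_\xi\circ\phi=e^\Theta_{\xi'},
\]
where $\xi'$ comes from $\xi$ by substituting letters for variables and concatenating. One application of a Ramsey theorem for words therefore makes $e^\Gamma_\xi\circ\demb(\Theta,\Gamma)$ monochromatic. We make no attempt to build $e^\Gamma_\xi$ as a diary embedding. Instead we arrange that it permutes a certain finite set of shapes, and then undo the permutation.

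Several ingredients are borrowed. Treating a skipped level as a letter which may be repeated is the idea behind \cite{Hub} and the duplication axiom of \cite{Succ}; the latter is the work closest to ours in method. Lemma~\ref{Lem:Safe} is a form of the observation in \cite{Zucker} that extending nodes by zeros is safe. The theorem on words is a variant of Carlson's \cite{Carlson} with growing alphabets (compare \cite{Tod}), and we prove it with the idempotents of Bergelson, Blass, and Hindman \cite{BBH} and the ultrafilter topology of Louveau \cite{Louveau}. The last step uses canonical maps in the sense of \cite{BPT}. Our contribution is the direct translation from diaries to words, together with the observation that this last step makes strong diaries unnecessary.

Sections~\ref{Sec:Gluings} and \ref{Sec:Diaries} recall the definitions, Section~\ref{Sec:Words} treats words, and Section~\ref{Sec:Main} proves the theorem. Section~\ref{Sec:Shapes} supplies proofs of two routine facts from \cite{Exact}. Apart from textbook material, we quote just one result without proof: any two diaries coding $\bK$ are bi-embeddable. This is the lower-bound half of \cite{Exact}, and \cite{DZ} relies on it too. No Ramsey theorem is assumed. The further results of \cite{DZ} on the Ramsey spaces attached to a strong diary are not reproved here.

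\section{Background on gluings and ages}\label{Sec:Gluings}

The notions in this section and the next come from \cite{Exact}, with lighter notation. A structure is given by a function $U$, assigning one of finitely many \emph{unaries} to each point, and a function $R$ from ordered pairs of distinct points to a fixed $k<\omega$. The value $R(a,b)$ determines $R(b,a)$, and $0$ means ``no relation.'' A structure is \emph{irreducible} if $R$ never takes the value $0$. Fix a finite set $\cF$ of finite irreducible structures, each of size at least $2$ and at most $\|\cF\|$. Let $\cK$ be the class of finite structures embedding no member of $\cF$, and let $\bK$ be its \fr limit. The class $\cK$ is closed under free amalgams.

Let $S$ be a finite set, each of whose members carries a unary. An \emph{$S$-structure} is a finite structure $\bC$ in which every point is labeled by a member of $S$ with the same unary. For $I\subseteq S$, write $\bC|_I$ for the part with labels in $I$. If $\cA$ is a class of $S$-structures and $f\colon S'\to S$ preserves unaries, then $\cA{\cdot}f$ is the class of $S'$-structures which belong to $\cA$ after relabeling by $f$. When $f$ is the inclusion of $I$, we write $\cA|_I$.

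\begin{defin}
A \emph{gluing} on $S$ is a pair $\gamma=(\bB,\eta)$ with $\bB\in\cK$ and $\eta\colon S\to k^B$. It is \emph{trivial} if every $\eta(s)$ is identically $0$. For an $S$-structure $\bC$, let $\gamma(\bC)$ consist of disjoint copies of $\bB$ and $\bC$, with $R(c,b)=\eta(s)(b)$ whenever $b\in B$ and $c\in C$ has label $s$. Put
\[
\age(\gamma)=\{\bC:\gamma(\bC)\in\cK\}.
\]
Let $P(S)$ be the set of those classes $\age(\gamma)$ which contain all one-point $S$-structures, ordered by inclusion.
\end{defin}

Setting $\gamma{\cdot}f=(\bB,\eta\circ f)$, we have $\age(\gamma{\cdot}f)=\age(\gamma){\cdot}f$. Membership in an age is decided by substructures of size at most $\|\cF\|$, so $P(S)$ is finite. Its largest member is the age of any trivial gluing.

Suppose a gluing on $S$ has age $\cA$ and a gluing on $I\subseteq S$ has age $\cB$. Extend the second by zeros on $S\setminus I$, and place the two side by side with no relations between them. By irreducibility, the resulting gluing has age
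\begin{equation}\label{Eq:Union}
\cA[\cB]:=\{\bC\in\cA:\bC|_I\in\cB\}.
\end{equation}

\begin{lemma}\label{Lem:Consecutive}
Let $\cA\supsetneq\cA'$ be consecutive in $P(S)$. Then there is a least $I\subseteq S$ with $\cA|_I\neq\cA'|_I$. It satisfies $|I|\leq\|\cF\|$ and $\cA'=\cA[\cA'|_I]$.
\end{lemma}

\begin{proof}
Let $I$ be the set of labels of a smallest $\bC\in\cA\setminus\cA'$. If $\cA|_J\neq\cA'|_J$, then $\cA'\subseteq\cA[\cA'|_J]\subsetneq\cA$, so $\cA'=\cA[\cA'|_J]$. Hence $\bC|_J\notin\cA'$, and $I\subseteq J$ by minimality.
\end{proof}

Write $P_i$ for $P(S)$ when $S$ is a singleton with unary $i$. A \emph{path} with unary $i$ is a maximal chain in $P_i$, and $\MP$ is the finite set of all paths, with a fixed linear order. The unary $i$ and its paths are \emph{free} if the largest member of $P_i$ is the age of some non-trivial gluing.

\section{Diaries}\label{Sec:Diaries}

\subsection{Diaries and their embeddings}

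A \emph{node} is a member $t$ of $\MP\times k^{<\omega}$. It has a path $t^{\mathsf p}$, hence a unary, and its \emph{level} is the length of its sequence. The notations $t(n)$, $t|_n$, and $t^\frown i$ refer to that sequence. Extension $\sqsubseteq$ and meet $\wedge$ apply to nodes with the same path, and $\lex$ compares paths first and sequences second. For a tree $\Gamma$ of nodes, $\Gamma(n)$ is its $n$th level and $\pi\colon\Gamma(n+1)\to\Gamma(n)$ is the predecessor map.

\begin{defin}\label{Def:Diary}
A \emph{diary} is a non-empty downward closed set $\Gamma$ of nodes together with classes $\age_\Gamma(n)\in P(\Gamma(n))$, subject to the following. Every node extends to a terminal node, and terminal nodes are called \emph{coding nodes}. The class $\age_\Gamma(0)$ is the largest possible. The \emph{age} $\age_\Gamma(n)|_{\{t\}}$ of a node $t\in\Gamma(n)$ lies on $t^{\mathsf p}$. Finally, writing
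\[
\cA=\age_\Gamma(n){\cdot}\pi\quad\text{and}\quad\cA'=\age_\Gamma(n+1),
\]
each non-empty level $n$ is of one of three kinds.
\begin{enumerate}
\item \emph{Splitting.} For some $t\in\Gamma(n)$ we have $\Gamma(n+1)=\{s^\frown0:s\in\Gamma(n)\}\cup\{t^\frown1\}$. If $t^{\mathsf p}$ is not free and $t$ has maximal age, then $\cA'=\cA[\cB]$, where $\cB$ is the second largest member of $t^{\mathsf p}$, placed on $\{t^\frown1\}$. Otherwise $\cA'=\cA$.
\item \emph{Age-change.} We have $\Gamma(n+1)=\{s^\frown0:s\in\Gamma(n)\}$, and $\cA\supsetneq\cA'$ are consecutive.
\item \emph{Coding.} One node $c\in\Gamma(n)$ is terminal, and the others have one immediate successor each. Given a $\Gamma(n+1)$-structure $\bC$, form $\add(\bC)$ by relabeling along $\pi$ and adding a point $a$ with label $c$, where $R(b,a)=s(n)$ if $b$ had label $s$. Write $\cB{\cdot}\add=\{\bC:\add(\bC)\in\cB\}$. Then
\[
\cA'=\cA=\age_\Gamma(n){\cdot}\add.
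\]
Moreover the level is \emph{controlled}: the age of $c$ is $\min c^{\mathsf p}$, and no $\cB\subsetneq\age_\Gamma(n)$ in $P(\Gamma(n))$ has $\cB{\cdot}\add=\cA$.
\end{enumerate}
The structure $\str(\Gamma)$ \emph{coded} by $\Gamma$ consists of the coding nodes with their unaries, where $R(c',c)=c'(n)$ if $c$ has level $n$ and $c'$ is higher.
\end{defin}

A non-coding level $n$ has a \emph{critical set} $I^\Gamma_n$, which we place in $\Gamma(n+1)$. It is $\{t^\frown1\}$ at a splitting level, and is given by Lemma~\ref{Lem:Consecutive} at an age-change level. In both cases
\begin{equation}\label{Eq:Critical}
\cA'=\cA[\cA'|_{I^\Gamma_n}],
\end{equation}
and if $\cA'\neq\cA$, then $I^\Gamma_n$ is the least set on which these classes differ.

\begin{defin}\label{Def:Emb}
Let $\phi\colon\Theta\to\Gamma$ be an injection between diaries which preserves paths, coding nodes, $\sqsubseteq$, $\wedge$, $\lex$, and the comparison of levels. Define $\wt\phi$ by $\phi[\Theta(m)]\subseteq\Gamma(\wt\phi(m))$, and put $\wt\phi(-1)=-1$. For $\wt\phi(m-1)<n\leq\wt\phi(m)$, define
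\[
\phi_n\colon\Theta(m)\to\Gamma(n),\qquad\phi_n(s)=\phi(s)|_n.
\]
As $\phi$ preserves meets, $\phi_n$ is injective and $\lex$-increasing. (Beyond the image of a finite $\Theta$, let $\phi_n$ be empty.) We call $\phi$ a \emph{diary embedding} if
\begin{itemize}
\item[(E1)] $\age_\Gamma(n){\cdot}\phi_n=\age_\Theta(m)$ for all such $m$ and $n$;
\item[(E2)] $\phi(s)(\wt\phi(m))=s(m)$ whenever $m$ is a splitting or coding level and $s\in\Theta(m+1)$.
\end{itemize}
Diary embeddings are closed under composition. The set $\demb(\Theta,\Gamma)$ of all of them carries the topology of pointwise convergence.
\end{defin}

\begin{rem}
The wording in \cite{DZ} differs in two ways. First, it demands (E1) only at the top of each interval $(\wt\phi(m-1),\wt\phi(m)]$, and at the bottom when $m-1$ is an age-change level. The other instances follow, since the splitting and coding rules commute with restriction and ages only shrink as one goes up.

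Second, it demands that age-change levels go to age-change levels; call such embeddings \emph{strict}. We also let them go to splitting levels, since a subtree which keeps $t^\frown1$ but not $t^\frown0$ may see an age change there. Theorem~\ref{Thm:Main} implies its version for strict embeddings, because these form a closed set, are closed under composition, and include every $h\in\demb(\Gamma,\Gamma)$. To see the last point, note that on a non-free path each level has at most one node of maximal age. If $h$ sent an age-change level $m$ to a splitting level, then such a node would lose its maximal age at level $m$, while its path would still have a node of maximal age at level $\wt h(m)>m$. This is impossible.
\end{rem}

\begin{lemma}\label{Lem:Critical}
Let $\phi\in\demb(\Theta,\Gamma)$, let $m$ be a non-coding level of $\Theta$, and put $n=\wt\phi(m)$. Then $n$ is a non-coding level, and $\phi_{n+1}[I^\Theta_m]=I^\Gamma_n$.
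\end{lemma}

\begin{proof}
If $t\in\Theta(m)$ splits, then $\phi_{n+1}(t^\frown i)=\phi(t)^\frown i$ for $i<2$ by (E2). If $m$ is an age-change level, then by (E1), $\phi_{n+1}[I^\Theta_m]$ is a minimal set on which $\age_\Gamma(n){\cdot}\pi$ and $\age_\Gamma(n+1)$ differ.
\end{proof}

\subsection{Shapes}

We need three facts from \cite{Exact}. The first two correspond to Proposition~3.4.8 and Theorem~3.4.16 there, and Section~\ref{Sec:Shapes} verifies them under our conventions.

\begin{prop}\label{Prop:Induced}
For every non-empty set $X$ of coding nodes of a diary $\Gamma$, there is exactly one pair consisting of a diary $\Gamma\|_X$ and a map $\psi_X\in\demb(\Gamma\|_X,\Gamma)$ which sends the coding nodes onto $X$.
\end{prop}

The \emph{shape} of a tuple $\bar a$ of coding nodes, with set of entries $X$, is $(\Gamma\|_X,\psi_X^{-1}(\bar a))$. Entries may repeat. Thus the tuples of shape $(\Xi,\bar c)$ are exactly the $\phi(\bar c)$ with $\phi\in\demb(\Xi,\Gamma)$, and diary embeddings preserve shapes. Tuples of a given length have finitely many shapes, since the posets $P(S)$ are finite.

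\begin{prop}\label{Prop:Arity}
There is $N<\omega$ such that for any diary $\Gamma$, every self-map of its set of coding nodes which preserves the shapes of $N$-tuples extends to a member of $\demb(\Gamma,\Gamma)$.
\end{prop}

\begin{theorem}[{\cite[Section 4]{Exact}}]\label{Thm:Biemb}
If the diaries $\Gamma$ and $\Gamma'$ both code structures isomorphic to $\bK$, then $\demb(\Gamma,\Gamma')\neq\emptyset$.
\end{theorem}

Restriction to coding nodes maps $\demb(\Theta,\Gamma)$ continuously and injectively into the space $\emb(\str(\Theta),\str(\Gamma))$ of embeddings of structures. This map is proper, since $\phi(t)\sqsubseteq\phi(c)$ for any coding node $c\sqsupseteq t$. We therefore regard $\demb(\Theta,\Gamma)$ as a closed subspace of $\emb(\str(\Theta),\str(\Gamma))$.

\section{A Ramsey theorem for words}\label{Sec:Words}

Let $\Lambda$ be a non-empty countable alphabet and $v\notin\Lambda$ a variable. Let $W$ be the set of finite words over $\Lambda$, and let $V$ be the set of finite words over $\Lambda\cup\{v\}$ in which $v$ occurs. Write $x[\lambda]$ for the result of replacing every $v$ in $x$ by $\lambda$. Let $\Omega$ be the space of sequences
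\[
\xi=(u_0,x_0,u_1,x_1,\dots),\qquad u_n\in W,\quad x_n\in V,
\]
with the product of the discrete topologies.

Suppose that a finite set $L(u_0,x_0,\dots,u_n)\subseteq\Lambda$ is assigned to each initial segment of odd length. A \emph{reduction} of $\xi$ is a member of $\Omega$ obtained as follows. Keep infinitely many of the $x_n$, replace each of the others by some $x_n[\lambda_n]$ with $\lambda_n\in L(u_0,x_0,\dots,u_n)$, and concatenate each maximal block of consecutive terms from $W$ into a single word.

\begin{theorem}\label{Thm:Words}
For every finite Souslin-measurable coloring of $\Omega$, there is $\xi\in\Omega$ all of whose reductions have the same color.
\end{theorem}

\begin{proof}
\emph{Two ultrafilters.} Order the idempotents of a compact right-topological semigroup by $q\leq p$ iff $pq=qp=q$. Minimal idempotents exist, and each closed two-sided ideal contains an idempotent below any given one \cite[Chapter 2]{Tod}. Take a minimal idempotent $p$ of $\beta W$, and an idempotent $q\leq p$ in the ideal $\beta V$ of $\beta(W\cup V)$. Substitution of $\lambda\in\Lambda$ extends to a homomorphism $\beta(W\cup V)\to\beta W$ fixing $p$. It sends $q$ to an idempotent below $p$, hence to $p$. Reading $\forall^p$ as ``for $p$-almost all,'' we get, for every $A\in p$ and $\lambda\in\Lambda$,
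\begin{equation}\label{Eq:Ultra}
\forall^pu\ \forall^pw'\ \ uw'\in A\qquad\text{and}\qquad\forall^qx\ \forall^pw'\ \ x[\lambda]w'\in A.
\end{equation}

\emph{A monochromatic tree.} Consider trees $T$ of finite initial segments of members of $\Omega$. Call $T$ \emph{large with stem $s$} if $s\in T$, all members of $T$ are comparable with $s$, and each $t\in T$ extending $s$ has $t^\frown a\in T$ for almost all $a$. Here ``almost all'' refers to $p$ when $|t|$ is even and to $q$ when $|t|$ is odd. The sets $[T]$ of branches of large trees form a base for a finer topology on $\Omega$, in which we now work. In any topological space the sets with the Baire property are closed under the Souslin operation \cite[29.14]{Kechris}, so each color class has the Baire property.

Say that $s$ \emph{accepts} an open set $O$ if $[T]\subseteq O$ for some large $T$ with stem $s$. If almost all $s^\frown a$ accept $O$, then so does $s$. So if $s$ does not accept $O$, there is a large $T$ with stem $s$ in which no extension of $s$ accepts $O$. Then $[T]\cap O=\emptyset$, since all long enough initial segments of a point of $O$ accept $O$. In particular, every $s$ accepts every dense open set.

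A color class agrees with some open $O$ on an intersection $\bigcap_iO_i$ of dense open sets. For each $s$ choose a large $T_s$ with stem $s$ and $[T_s]\subseteq O_{|s|}$. The tree $\{t:t\in T_s\text{ for all }s\sqsubseteq t\}$ is large with empty stem, and its branches lie in $\bigcap_iO_i$. Intersect it with a large tree with empty stem whose branches all lie in $O$ or all lie outside $O$. Doing this for each color and intersecting, we obtain a large $T$ with empty stem and $[T]$ monochromatic.

\emph{The sequence.} Call a pair $(t,w)$ \emph{good} if $t\in T$ has even length, $w\in W$, and $\forall^pw'\ t^\frown(ww')\in T$. Thus $(t,\emptyset)$ is good for every $t\in T$ of even length. By \eqref{Eq:Ultra}, a good pair $(t,w)$ has two properties.
\begin{itemize}
\item[(a)] For $p$-almost all $u$, we have $t^\frown(wu)\in T$ and $(t,wu)$ is good.
\item[(b)] For such $u$ and any $\lambda\in\Lambda$, for $q$-almost all $x$, both $(t^\frown(wu,x),\emptyset)$ and $(t,wux[\lambda])$ are good.
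\end{itemize}
We choose $\xi$ together with finite sets $Q_n$ of good pairs, starting from $Q_0=\{(\emptyset,\emptyset)\}$. Pick $u_n$ as in (a) for all pairs in $Q_n$. Then use (b) to pick $x_n$ so that all of the pairs
\[
(t^\frown(wu_n,x_n),\emptyset)\quad\text{and}\quad(t,wu_nx_n[\lambda]),\qquad(t,w)\in Q_n,\ \lambda\in L(u_0,x_0,\dots,u_n),
\]
are good, and let these form $Q_{n+1}$. Each initial segment of even length of a reduction of $\xi$ is the first coordinate of a pair in some $Q_n$. So every reduction lies in $[T]$.
\end{proof}

\section{The infinite-dimensional Ramsey theorem}\label{Sec:Main}

The bulk of this section proves a version of the main theorem in which the homogenizing map is only an embedding of structures.

\begin{theorem}\label{Thm:Structure}
Let $\Gamma$ be an infinite diary. For each $i<r$, let $\Theta_i$ be a diary and let $\chi_i$ be a finite Souslin-measurable coloring of $\emb(\str(\Theta_i),\bK)$, where $r<\omega$. Then there is $e\in\emb(\str(\Gamma),\bK)$ such that each $\chi_i$ is constant on $e\circ\demb(\Theta_i,\Gamma)$.
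\end{theorem}

We first show that this is enough.

\begin{theorem}\label{Thm:Main}
Let $\Gamma$ be a diary coding $\bK$, and let $\Theta$ be a diary. For every finite Souslin-measurable coloring $\chi$ of $\demb(\Theta,\Gamma)$, some $h\in\demb(\Gamma,\Gamma)$ makes $h\circ\demb(\Theta,\Gamma)$ monochromatic.
\end{theorem}

\begin{proof}
Take $\bK=\str(\Gamma)$, and extend $\chi$ to $\emb(\str(\Theta),\bK)$ using one new color. Let $\Sigma$ be the finite set of shapes of $N$-tuples in $\Gamma$, with $N$ as in Proposition~\ref{Prop:Arity}. Call $g\in\emb(\bK,\bK)$ \emph{canonical} if, for $N$-tuples $\bar a$, the shape of $g(\bar a)$ depends only on that of $\bar a$. Such a $g$ induces a map $g_*\colon\Sigma\to\Sigma$.

By Theorem~\ref{Thm:Biemb}, $\Gamma$ embeds into $\Gamma\|_{g[K]}$, so every shape in $\Sigma$ occurs in $g[K]$. Hence $g_*$ is onto, and so is a permutation. The maps $g_*$ include the identity and are closed under composition, so they form a finite group $G$. For each $\alpha\in G$, fix a canonical $g_\alpha$ which induces $\alpha^{-1}$.

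Let $e$ be given by Theorem~\ref{Thm:Structure} for the following finitely many colorings:
\begin{itemize}
\item for each $(\Xi,\bar c)\in\Sigma$, color $f\in\emb(\str(\Xi),\bK)$ by the shape of $f(\bar c)$;
\item for each $\alpha\in G$, color $f\in\emb(\str(\Theta),\bK)$ by $\chi(g_\alpha\circ f)$.
\end{itemize}
The first family makes $e$ canonical. Put $\alpha=e_*$ and $h=g_\alpha\circ e$. Then $h_*$ is the identity, so $h\in\demb(\Gamma,\Gamma)$ by Proposition~\ref{Prop:Arity}. The second family makes $\chi$ constant on $h\circ\demb(\Theta,\Gamma)$.
\end{proof}

\begin{rem}
Applied to the diaries which code a given finite structure, Theorem~\ref{Thm:Structure} also yields the upper bounds on big Ramsey degrees from \cite{Exact}.
\end{rem}

\subsection{Positions and safe letters}

Assume $K\cap\omega=\emptyset$. A \emph{position} on a finite set $S$ of nodes is a gluing $\sigma=(\bB,\eta)$ on $S$ in which $\bB$ is a substructure of $\bK$. We call $B$ its \emph{base}. Think of $B$ as the vertices chosen so far, and of $\eta(s)$ as the way in which future vertices coded above $s$ must be joined to them. For $D\subseteq B$, let $\sigma^D$ be the position obtained by cutting the base down to $D$. The \emph{address} of $s\in S$ over $D$ is
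\[
(s^{\mathsf p},\eta(s)|_D)\in\MP\times k^D.
\]
When $D$ is not mentioned, it is the whole base.

A \emph{template} over a finite $D\subseteq K$ is a structure $\bE\in\cK$ on a set $D\cup Z$, with $Z\subseteq\omega$, which agrees with $\bK$ on $D$. For each template and each finite $B$ with $D\subseteq B\subseteq K$, fix an embedding $j_{B,\bE}\colon\bE\to\bK$ which is the identity on $D$ and sends $Z$ to points outside $B$ having no relations with $B\setminus D$. One exists by free amalgamation and the extension property of $\bK$.

\begin{defin}
Let $\bE$ be a template over $D$, with $Z$ as above.
\begin{enumerate}
\item A \emph{step} on $S$ is a pair $\iota=(\bE,\theta)$ with $\theta\colon S\to k^Z$. It acts on any position $\sigma=(\bB,\eta)$ on $S$ with $B\supseteq D$. Writing $j=j_{B,\bE}$, the position $\sigma*\iota$ has base $B\cup j[Z]$, and extends each $\eta(s)$ by $j(z)\mapsto\theta(s)(z)$.
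\item A \emph{letter} is a pair $\lambda=(\bE,F)$ with $F\colon\MP\times k^D\to k^Z$. It acts on all positions. If the base of $\sigma$ contains $D$, then $\sigma*\lambda=\sigma*(\bE,\theta)$, where $\theta(s)$ is the value of $F$ at the address of $s$ over $D$. Otherwise $\sigma*\lambda=\sigma$.
\item A letter $\lambda$ is \emph{safe} if $\age(\sigma*\lambda)=\age(\sigma)$ for every position $\sigma$.
\end{enumerate}
Strings of steps and letters act from left to right.
\end{defin}

The new vertices depend only on the base and the template. So if $f\colon S'\to S$ preserves paths, and $\iota{\cdot}f$ denotes $(\bE,\theta\circ f)$, then
\begin{equation}\label{Eq:Natural}
(\sigma*\iota){\cdot}f=(\sigma{\cdot}f)*(\iota{\cdot}f)\qquad\text{and}\qquad(\sigma*\lambda){\cdot}f=(\sigma{\cdot}f)*\lambda.
\end{equation}
Also, $(\sigma*\iota)(\bC)$ is a free amalgam of $\sigma(\bC)$ and $(\sigma^D*\iota)(\bC)$ over $\sigma^D(\bC)$, whence
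\begin{equation}\label{Eq:Local}
\age(\sigma*\iota)=\age(\sigma)\cap\age(\sigma^D*\iota).
\end{equation}
Thus a step imposes the same restriction however late, and however often, it is taken.

\begin{lemma}\label{Lem:Safe}
Let $\tau$ be a position on $S$ with base $D$, and let $\lambda=(\bE,F)$ be a letter whose template is over $D$. Suppose that $F$ vanishes off the addresses occurring in $\tau$, and that $\age(\tau*\lambda)=\age(\tau)$. Then $\lambda$ is safe.
\end{lemma}

\begin{proof}
By \eqref{Eq:Local}, it suffices to consider a position $\sigma$ with base exactly $D$. Let $J$ be the set of its nodes whose addresses occur in $\tau$, and let $f\colon J\to S$ preserve addresses. On $J$ the position $\sigma$ is $\tau{\cdot}f$, so $\age(\sigma*\lambda)|_J=\age(\sigma)|_J$ by \eqref{Eq:Natural}. Let $\bC\in\age(\sigma)$. Points labeled outside $J$ have no relations with the new vertices, so $(\sigma*\lambda)(\bC)$ is a free amalgam of $\sigma(\bC)$ and $(\sigma*\lambda)(\bC|_J)$. Both are in $\cK$, so $\bC\in\age(\sigma*\lambda)$.
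\end{proof}

From now on, $\Lambda$ is the set of safe letters, and $\Omega$ is as in Section~\ref{Sec:Words}. The set $\Lambda$ is countable, and it contains every letter with $F=0$.

\subsection{From words to embeddings}

For each finite set $I$ of nodes and each $\cB\in P(I)$, fix a gluing on $I$ with age $\cB$ and underlying set contained in $\omega$, non-trivial if possible. Call it the \emph{witness} for $\cB$. We make this choice after identifying $I$ with $\{0,\dots,|I|-1\}$ via $\lex$, so that it depends only on $\cB$ and the sequence of unaries. For instance, for triangle-free graphs, a single common neighbor can witness that no edges are allowed on $I$.

\begin{defin}\label{Def:Run}
Let $\Gamma$ be any diary and let $\xi=(u_0,x_0,\dots)\in\Omega$. The \emph{run} of $\Gamma$ along $\xi$ starts from the position $\sigma_0$ on $\Gamma(0)$ with empty base. For each non-empty level $n$, put
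\[
\tau_n=\sigma_n*u_n,\qquad\sigma_{n+1}=(\tau_n{\cdot}\pi)*x_n[\iota_n].
\]
Here $x_n[\iota_n]$ is $x_n$ with each $v$ replaced by the following step $\iota_n=(\bE_n,\theta_n)$ on $\Gamma(n+1)$, whose template is over the base $D_n$ of $\tau_n$.
\begin{itemize}
\item If level $n$ has a coding node $c$, then $\bE_n=\tau_n(\bC)$, where $\bC$ is the single point $0$ with label $c$, and $\theta_n(s)(0)=s(n)$. We let $e^\Gamma_\xi(c)\in K$ be the vertex added by the first occurrence of $\iota_n$ in $x_n[\iota_n]$.
\item Otherwise, let $(\mathbf Z,\theta)$ be the witness for $\age_\Gamma(n+1)|_{I^\Gamma_n}$. Then $\bE_n$ adds $\mathbf Z$ to $D_n$ with no relations between them, and $\theta_n$ extends $\theta$ by zeros.
\end{itemize}
\end{defin}

\begin{lemma}\label{Lem:Run}
The run is well defined. The positions $\sigma_n$ and $\tau_n$ have age $\age_\Gamma(n)$ and give distinct nodes distinct addresses, and
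\begin{equation}\label{Eq:Step}
\age((\tau_n{\cdot}\pi)*\iota_n)=\age_\Gamma(n+1).
\end{equation}
Moreover, $\xi\mapsto e^\Gamma_\xi$ is a continuous map from $\Omega$ to $\emb(\str(\Gamma),\bK)$.
\end{lemma}

\begin{proof}
The claims hold for $\sigma_0$, since $\age_\Gamma(0)$ is maximal and the nodes of $\Gamma(0)$ have distinct paths. They pass from $\sigma_n$ to $\tau_n$ because the letters of $u_n$ are safe. In particular $\age(\tau_n)$ contains all singletons, so $\bE_n\in\cK$.

At a coding level, $((\tau_n{\cdot}\pi)*\iota_n)(\bC)\cong\tau_n(\add(\bC))$ for all $\bC$, which gives \eqref{Eq:Step}. At other levels, \eqref{Eq:Step} follows from \eqref{Eq:Union} and \eqref{Eq:Critical}. Now let $x_n[\iota_n]$ act on $\tau_n{\cdot}\pi$, whose age contains $\age_\Gamma(n+1)$. The letters leave the age alone, while by \eqref{Eq:Local} and \eqref{Eq:Step} each occurrence of $\iota_n$ intersects it with $\age_\Gamma(n+1)$. There is at least one occurrence, so $\age(\sigma_{n+1})=\age_\Gamma(n+1)$.

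Nodes of $\Gamma(n+1)$ with different predecessors already have different addresses over $D_n$. If $t$ splits at level $n$, then either $t^\frown1$ does not have maximal age or its unary is free. In both cases the witness is non-trivial, so it separates $t^\frown1$ from $t^\frown0$. This completes the induction.

Write $e=e^\Gamma_\xi$, and let $c$ and $c'$ be coding nodes on levels $n<n'$. Then $e(c)\in D_{n'}$ and $e(c')\notin D_{n'}$. The step $\iota_n$ attaches $c'|_{n+1}$ to $e(c)$ by the relation $c'(n)$, and $c'$ inherits this attachment in $\tau_{n'}$. Hence $R(e(c'),e(c))=c'(n)$. Unaries are preserved by the choice of $\bE_n$, so $e$ is an embedding. Finally, $e(c)$ depends only on $(u_0,x_0,\dots,u_n,x_n)$.
\end{proof}

\subsection{The proof of Theorem~\ref{Thm:Structure}}

Fix an infinite diary $\Gamma$. The template $\bE_n$ in its run depends only on $(u_0,x_0,\dots,u_n)$. Let $L(u_0,x_0,\dots,u_n)$ be the finite set of safe letters with template $\bE_n$. Reductions refer to this assignment.

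\begin{lemma}\label{Lem:Key}
For every $\xi\in\Omega$, every diary $\Theta$, and every $\phi\in\demb(\Theta,\Gamma)$, there is a reduction $\xi'$ of $\xi$ with $e^\Gamma_\xi\circ\phi=e^\Theta_{\xi'}$.
\end{lemma}

\begin{proof}
Let $\sigma_n$, $\tau_n$, and $\iota_n$ refer to the run of $\Gamma$ along $\xi$. First consider a skipped level $n$, say $\wt\phi(m-1)<n<\wt\phi(m)$, so that $\pi\circ\phi_{n+1}=\phi_n$. Since $\phi_n$ is injective, the nodes of $\Theta(m)$ have distinct addresses in $\tau_n{\cdot}\phi_n$. Define a letter $\lambda_n=(\bE_n,F)$ by letting $F$ send the address of $s$ to $\theta_n(\phi_{n+1}(s))$ and vanish elsewhere. Addresses over $D_n$ never change, so $\lambda_n$ acts as the step $\iota_n{\cdot}\phi_{n+1}$ on $\tau_n{\cdot}\phi_n$ and on every position reached from it. By \eqref{Eq:Natural}, \eqref{Eq:Step}, and (E1),
\[
\age((\tau_n{\cdot}\phi_n)*\lambda_n)=\age_\Gamma(n+1){\cdot}\phi_{n+1}=\age_\Theta(m)=\age(\tau_n{\cdot}\phi_n).
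\]
So $\lambda_n$ is safe by Lemma~\ref{Lem:Safe}, and $\lambda_n\in L(u_0,x_0,\dots,u_n)$. Using \eqref{Eq:Natural} again,
\begin{equation}\label{Eq:Skip}
(\sigma_n{\cdot}\phi_n)*u_nx_n[\lambda_n]=\sigma_{n+1}{\cdot}\phi_{n+1}.
\end{equation}

Let $\xi'=(u'_0,x'_0,\dots)$ be the reduction which substitutes $\lambda_n$ into $x_n$ at each skipped level and keeps all other $x_n$. (If $\Theta$ is finite, it keeps every $x_n$ beyond the image of $\phi$.) Let $\sigma'_m$, $\tau'_m$, and $\iota'_m$ refer to the run of $\Theta$ along $\xi'$. For a level $m$ of $\Theta$, write $l=\wt\phi(m-1)+1$ and $n=\wt\phi(m)$, so that
\[
u'_m=u_lx_l[\lambda_l]\cdots u_{n-1}x_{n-1}[\lambda_{n-1}]u_n\qquad\text{and}\qquad x'_m=x_n.
\]
We show by induction on $m$ that $\sigma'_m=\sigma_l{\cdot}\phi_l$. For $m=0$ both positions have empty base. Given the claim for $m$, repeated use of \eqref{Eq:Skip} yields $\tau'_m=\tau_n{\cdot}\phi_n$.

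Next, $\iota'_m=\iota_n{\cdot}\phi_{n+1}$. At a coding level this holds because $\phi$ sends the coding node to the coding node and satisfies (E2). At any other level, Lemma~\ref{Lem:Critical} and (E1) show that the injection $\phi_{n+1}$ matches up the critical sets, preserving order and age, so the two witnesses are the same. Since $\phi_n\circ\pi=\pi\circ\phi_{n+1}$, equation \eqref{Eq:Natural} gives
\[
\sigma'_{m+1}=((\tau_n{\cdot}\pi){\cdot}\phi_{n+1})*x_n[\iota_n{\cdot}\phi_{n+1}]=\sigma_{n+1}{\cdot}\phi_{n+1},
\]
which completes the induction. It also shows that the two runs add the same vertices at each symbol of $x_n$. In particular, if $c\in\Theta(m)$ is a coding node, then $e^\Theta_{\xi'}(c)=e^\Gamma_\xi(\phi(c))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Structure}]
Color $\zeta\in\Omega$ by $(\chi_i(e^{\Theta_i}_\zeta))_{i<r}$. By the continuity in Lemma~\ref{Lem:Run}, this finite coloring is Souslin-measurable. Theorem~\ref{Thm:Words} gives $\xi$ whose reductions all have the same color. By Lemma~\ref{Lem:Key}, $e=e^\Gamma_\xi$ is as required.
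\end{proof}

\section{The two facts about shapes}\label{Sec:Shapes}

For completeness, we check the two propositions taken from \cite{Exact} against Definition~\ref{Def:Emb}.

\begin{proof}[Proof of Proposition~\ref{Prop:Induced}]
Let $X_n$ be the set of nodes of $\Gamma(n)$ which extend to members of $X$, with the age inherited from $\Gamma$. Call $n$ \emph{active} unless $\pi\colon X_{n+1}\to X_n$ is an age-preserving bijection. If $\phi\in\demb(\Theta,\Gamma)$ sends the coding nodes onto $X$, then $\phi_n$ has image $X_n$, so by (E1) the values of $\wt\phi$ are exactly the active levels. This determines $\Theta$ and $\phi$: take the sets $X_n$ with $n$ active, delete the inactive coordinates, and write $0$ in each remaining coordinate $n$ for which $X_{n+1}\to X_n$ is a bijection.

Conversely, this recipe gives a tree with ages and a map satisfying Definition~\ref{Def:Emb}. It remains to check Definition~\ref{Def:Diary} at an active level $n$; let $\cA$ and $\cA'$ be as there, computed in $\Gamma$. If $X_{n+1}$ contains both successors of a splitting node, the splitting rule restricts to it. If $X_n$ contains a coding node, the coding rule restricts too, since a class $\cB$ violating control on $X_n$ would yield the class $\age_\Gamma(n)[\cB]$ violating it in $\Gamma$.

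Otherwise $\cA$ and $\cA'$ differ on $J=X_{n+1}$. Given $\cB\in P(J)$ with $\cA'|_J\subseteq\cB\subsetneq\cA|_J$, we must show $\cB=\cA'|_J$. At an age-change level of $\Gamma$, this follows from $\cA'\subseteq\cA[\cB]\subsetneq\cA$. At a splitting level, $s=t^\frown1$ lies in $J$ and has a non-free unary, $\cA$ is maximal on $\{s\}$, and all three classes agree on $J\setminus\{s\}$. If $\cB$ were maximal on $\{s\}$, then gluings for $\cB$ and $\cA|_J$ would both vanish at $s$, and free amalgamation would give $\cB=\cA|_J$. As paths are maximal chains, $\cB$ therefore agrees with $\cA'$ on $\{s\}$, and $\cB=\cA'|_J$ by \eqref{Eq:Critical}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Arity}]
Put $b=\max(2,\|\cF\|)+1$ and $N=b^2$, and let $g$ preserve the shapes of $N$-tuples. For $1\leq|X|\leq N$, the map $h_X=\psi_{g[X]}\circ\psi_X^{-1}$ is defined on the image of $\psi_X$ and extends $g|_X$. If $X\subseteq Y$ and $|Y|\leq N$, then Proposition~\ref{Prop:Induced} gives a diary embedding $\psi$ with $\psi_X=\psi_Y\circ\psi$ and $\psi_{g[X]}=\psi_{g[Y]}\circ\psi$. So $h_Y$ extends $h_X$.

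For $t\in\Gamma(n)$, form a set $X(t)$ of at most $b$ coding nodes as follows. Take one above $t$. According to the kind of level $n$, add its coding node, or one above each successor of its splitting node, or one above each member of $I^\Gamma_n$. For every $Y\supseteq X(t)$, the node $t$ is in the image of $\psi_Y$, and comes from a level of the same kind as $n$. Put $h(t)=h_{X(t)}(t)$; then $h$ extends $g$.

On any $b$ nodes, $h$ agrees with $h_Y$, where $Y$ is the union of their sets $X(t)$. Each clause of Definition~\ref{Def:Emb} can be tested on $b$ nodes at a time: for (E1), use at most $\|\cF\|$ nodes of a level and one node of the preceding level, if there is one. These tests succeed because $\psi_Y$ and $\psi_{g[Y]}$ are diary embeddings. Hence $h\in\demb(\Gamma,\Gamma)$.
\end{proof}

\end{document}
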